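\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator*{\Res}{Res}

\title{The Conway curve count from disks and closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shende and Zhang extended Welschinger's disk invariants to a count of bordered curves of every genus, weighted by the Conway polynomial. For any Lagrangian sphere in a monotone symplectic 6-manifold with semisimple quantum cohomology, we evaluate this count by a closed formula in Welschinger's invariants and the closed Gromov--Witten invariants. In the same setting, Welschinger's invariants determine the entire HOMFLYPT skein-valued count. We also evaluate the Conway count of homologically nontrivial rational homology spheres.
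\end{abstract}

\maketitle
\thispagestyle{empty}

Counting holomorphic curves with Lagrangian boundary poses two problems: to find a count which is invariant, and to evaluate it. For disks, invariants were defined in \cite{Wel, ST}, and the open WDVV equations compute them in many examples \cite{ST, HKSSS, HT}. For curves of any genus in a symplectic 6-manifold, Ekholm and Shende \cite{SOB} solved the first problem using the HOMFLYPT skein. Shende and Zhang \cite{SZ} added boundary constraints, showed that the Conway polynomial can then serve as the weight, and identified the leading term with Welschinger's invariant. We know of no computation of the higher terms for curves through boundary points. For closed curves, on the other hand, genus zero determines every genus once quantum cohomology is semisimple. The available methods are thus:

\vspace{2mm}
\begin{center}
\begin{tabular}{|c||c|c|}
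\hline
methods of evaluation & genus zero & any genus \\
\hline\hline
closed curves & WDVV & Givental--Teleman \cite{Giv, Tel} \\
\hline
through boundary points & open WDVV \cite{ST} & Theorem \ref{main} \\
\hline
\end{tabular}
\end{center}
\vspace{2mm}

Our purpose is to supply the last entry when the Lagrangian is a sphere. The result is a converse to that of \cite{SZ}: the leading term determines all the others. The formula also makes sense for other Lagrangians and in higher dimensions, but we do not prove that it counts curves there; see Remark \ref{beyond}.

The proof passes to closed curves by the conifold transition, as in \cite{GV, SOB}, and then solves the Virasoro constraints to first order at the conifold point. We borrow vertex operators built from periods from \cite{GivA, BM}, and the use of Virasoro constraints on jets from \cite{DZ}. The answer has the shape of the $x$--$y$ swap formula of topological recursion \cite{ABDKS, Hock}. The closest earlier work is \cite{ABB}, which attaches a formal genus expansion to a semisimple solution of open WDVV, without comparing it to skein-valued counts. Expansions at conifold points are studied through topological recursion in \cite{CCFZ}.

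\vspace{2mm}

Let us recall the counts. Throughout, $X$ is a closed monotone symplectic 6-manifold and $L \subset X$ is an oriented spin Lagrangian rational homology sphere. All nonconstant curves have positive Maslov index. So for generic $J$ there are no multiple covers in moduli spaces of dimension at most one, and we are counting embedded curves with signs. Fix a class $d$, a set of $k$ points on $L$, and interior constraints consisting of points and 2-cycles in $X \setminus L$. Put
\[
Y_d = \sum_u \pm z^{-\chi(u)} \nabla(\partial u), \qquad Z_d = \sum_u \pm z^{-\chi(u)} a^{u \cdot V} [\partial u].
\]
Both sums run over rigid, possibly disconnected curves meeting the constraints. In the first, every component has boundary, and $\nabla$ is the Conway polynomial, as extended in \cite{BL}. In the second, closed components are allowed, $V$ is a 4-chain with $\partial V = 2L$, and $[\partial u]$ is the framed HOMFLYPT skein class.

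We use the following results of \cite{SOB, SZ}. The count $Z_d$ is invariant under deformations of $J$ and of the constraints. For $k \ge 1$ so is $Y_d$, and its lowest term is $W_d\, z^{-1}$, where $W_d$ is Welschinger's invariant. Moreover, for $k \ge 1$ the count $Z_d$ is defined in the skein of nonempty links. Setting $a = 1$ and $\bigcirc = 1$ there turns the generating series $Z$ into $Y \cdot Z_X$, where $Z_X$ counts closed curves.

Until Theorem \ref{essential} we assume:
\begin{equation} \label{hyp}
L \cong S^3, \quad H^{odd}(X; \Z) = 0, \quad \text{the big quantum cohomology of $X$ is generically semisimple.}
\end{equation}
For instance, $L$ can be any Lagrangian sphere in the quadric, the flag manifold, or a toric Fano 3-fold.

Write $H = H^*(X; \Q)$, with Poincar\'e pairing $(\ ,\ )$. We represent classes in $H^4$ by 2-cycles disjoint from $L$ and with intersection number zero with $V$. Let $Y, Z, W$ be the exponential generating series, with a variable $s$ for boundary points and $\tau \in H$ for interior constraints. As usual, the degree two part of $\tau$ enters through $Q^d e^{\tau \cdot d}$.

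Two signs are matters of convention. Let $\gamma$ be a small 2-sphere linking $L$, oriented so that $\gamma \cdot V = 2$. We give a boundary point constraint the sign of an interior constraint on $\gamma$; see the proof of Lemma \ref{conifold}. Also, orientation conventions may twist the complex orientation of a closed curve by $(-1)^{\chi/2}$. We put $\eta = -1$ if they do and $\eta = 1$ if not, and write $\zeta^2 = \eta z^2$. Now set $\zeta = 2\sin(\eps/2)$, and rescale $Y$ in each class by
\begin{equation} \label{normalization}
\cY_{[d]} = \frac{\eps^2}{z} \left(\frac{\zeta}{\eps}\right)^{c_1(d)} Y_d .
\end{equation}
This gives a series $\cY = \sum_{g \ge 0} \eps^{2g} \cY_g$, equivalent to $Y$, with $\cY_0 = \eta W$.

\vspace{2mm}

We now describe the formula. From $X$ we take the operator $U_X$ of quantum multiplication by the Euler field, and the genus $g$ ancestor correlators $\langle \cdots \rangle_g$, both at $\tau$. From $L$ we take only
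\[
w = \tau_0 + \partial_s \cY_0, \qquad N = \partial_s w,
\]
where $\tau_0$ is the coefficient of $1$ in $\tau$. If $N \ne 0$, we can use $x = w$ as a coordinate in place of $s$, so that $\partial_x = N^{-1} \partial_s$. Let $\sigma(x)$ denote $s$ as a function of $x$, and define $I(x) \in H$ by
\[
I(w) = N^{-1} \grad_\tau w .
\]
Put $\phi(x) = \sum_{k \ge 0} (-\psi)^k \partial_x^{k+1} I(x)$, and
\begin{gather*}
\omega_{0,1}(x) = \sigma(x) - s, \qquad
\omega_{0,2}(x_1, x_2) = \partial_{x_1} \Big( (x_1 - U_X) I(x_1),\ \frac{I(x_1) - I(x_2)}{x_1 - x_2} \Big), \\
\omega_{g,n}(x_1, \ldots, x_n) = \langle \phi(x_1), \ldots, \phi(x_n) \rangle_g \qquad \text{for } 2g - 2 + n > 0.
\end{gather*}
Finally, put $x_\pm = x \pm i \eps y/2$, and define $k_m(x)$ by expanding in $\eps$:
\begin{equation} \label{kernel}
\exp \Bigg( \sum_{g \ge 0,\, n \ge 1} \eps^{2g-2} \frac{(i\eps)^n}{n!} \int_{x_-}^{x_+} \!\!\! \cdots \! \int_{x_-}^{x_+} \omega_{g,n} \Bigg)
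= e^{y(s - \sigma(x))} \Big( 1 + \sum_{m \ge 1} k_m(x)\, y^m \Big).
\end{equation}
Only finitely many $k_m$ contribute to each power of $\eps$.

\begin{theorem} \label{main}
Under the hypotheses \eqref{hyp}, the series $N$ is nonzero, and
\begin{equation} \label{formula}
\partial_s \cY = \partial_s \cY_0 + \sum_{m \ge 1} \partial_s^{m-1} \big( N \, k_m(w) \big).
\end{equation}
\end{theorem}

Since $\cY$ vanishes at $s = 0$, this determines $Y$. The first correction to Welschinger's invariants is
\begin{equation} \label{genus one}
\partial_s \cY_1 = - N \omega_{1,1}(w) + \tfrac{1}{2} \partial_s \big( N \omega_{0,2}(w,w) \big) + \tfrac{1}{24} \partial_s^3 (N^{-1}).
\end{equation}

\vspace{2mm}

We begin the proof by removing the boundaries. Since $L$ is null-homologous, it has a symplectic conifold transition $X'$, in which $L$ is replaced by a $(-1,-1)$-curve $C$ \cite{STY}. The chain $V/2$ closes up to a class $v \in H^2(X')$, and $\gamma = \pm [C]$. We have an orthogonal decomposition
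\[
H' := H^*(X'; \Q) = H \oplus \langle v, \gamma \rangle, \qquad (v, \gamma) = 1,
\]
and write points of $H'$ as $p = \tau + t v + s \gamma$. Let $\cG(p)$ be the generating series of connected embedded curves in $X'$ whose class is not a multiple of $C$, with genus $g$ weighted by $\zeta^{2g-2}$. Here $Q$ records only the image of the class in $H_2(X)$.

\begin{lemma} \label{conifold}
The coefficients of $\cG$ are Laurent polynomials in $a = e^{t/2}$, and $\cG|_{t=0}$ is the corresponding series for $X$. The HOMFLYPT evaluation of $Z$ is $\exp \cG$, and $\partial_s Y = z\, \partial_s \partial_t \cG |_{t=0}$.
\end{lemma}
\begin{proof}
Fix the class $d$ and a bound on $-\chi$. Replace each boundary constraint by an interior constraint on the normal 2-sphere of radius $r$ about that point. As $r \to 0$, solutions converge to curves through the original points. Meeting such a point in the interior or at a node has larger codimension than meeting it along the boundary, so the limits are the curves counted by $Z$. Conversely, if we release one boundary constraint, the resulting 2-parameter family sweeps out, near that point, a 4-dimensional half-space bounded by $L$. This meets each small sphere once, transversely. So for small $r$ the two moduli spaces are in weight-preserving bijection. Now isotope the spheres within $X \setminus L$ until all constraints lie outside a Weinstein neighborhood of $L$.

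Stretch the neck along the boundary of this neighborhood, as in \cite{SOB}. We use a perturbed round metric, for which all Reeb orbits in the relevant range of actions have Conley--Zehnder index at least $2$. Consider the simple curves underlying the outer level of a limit building \cite{BEHWZ}. Their classes $d_j$ satisfy $c_1(d_j) > 0$ and $\sum c_1(d_j) \le c_1(d)$. Their total index is $2 \sum c_1(d_j)$ minus the indices of the punctures, while they satisfy constraints of total codimension $2c_1(d)$. So for generic data there are no punctures and no multiple covers. Ghost components are excluded by \cite{ghost}. By exactness, no nonconstant curve lies inside the neighborhood. Thus for a long neck all the curves are closed and avoid the neighborhood.

The same argument applies to the connected curves in $X'$, and produces the same finite set of curves. This proves all but the last assertion. In particular $\cG|_{t=0}$ is independent of $s$, since $\gamma$ bounds in $X$.

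The skein of nonempty links in $S^3$ is free on $\bigcirc$, which evaluates to $(a - a^{-1})/z$. Hence
\[
Z_X \cdot \partial_s Y = \lim_{a \to 1} \frac{z}{a - a^{-1}}\, \partial_s \exp \cG = Z_X \cdot z\, \partial_s \partial_t \cG|_{t=0}. \qedhere
\]
\end{proof}

Let $\Phi_g$ be the genus $g$ Gromov--Witten potential of $X'$. By Zinger's theorem \cite[Sec. 1.2]{Zin}, in a class with $c_1 > 0$ each embedded curve of genus $g$ contributes $\pm\zeta^{2g-2} (\zeta/\eps)^{c_1}$ to $\sum \eps^{2g-2} \Phi_g$. So Lemma \ref{conifold} and \eqref{normalization} give
\begin{equation} \label{closed}
w = \partial_s \partial_t \Phi_0 |_{t=0}, \qquad \partial_s \cY_g = \partial_s \partial_t \Phi_g|_{t=0} \quad (g \ge 1).
\end{equation}
After stretching, the curves in multiples of $C$ are covers of $C$. They contribute $\mathrm{Li}_3(e^{\pm t})$ to $\Phi_0$ \cite{Voi}. Thus the third derivatives of $\Phi_0$ have coefficients rational in $e^{t/2}$, and we may expand them at $t = 0$. Up to quadratic terms,
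\begin{equation} \label{expansion}
\Phi_0 = \Phi_0^X(\tau) + t\, G(\tau, s) - \tfrac12 t^2 \log t + O(t^2), \qquad \partial_s G = w.
\end{equation}

Let $\Bbbk$ be an algebraic closure of the fraction field of our ring of series in $Q, \tau, s$. Write $*$ for the quantum product of $X'$, and put $A = H \oplus \langle \gamma \rangle$. The only singular product is $v * v = -\gamma/t + O(1)$. The Euler field $E$ takes values in $A$, so $U = E*$ is regular at $t=0$. By \eqref{expansion}, at $t = 0$ the space $A$ is a subalgebra, $A/\gamma$ is the quantum cohomology of $X$, and
\begin{equation} \label{products}
\alpha * \gamma = (\partial_\alpha w)\, \gamma \quad (\alpha \in A), \qquad f := \gamma * v = N v + \grad_\tau w + c\, \gamma
\end{equation}
for some $c \in \Bbbk$. By associativity, $\alpha * f = (\partial_\alpha w) f$ modulo $\gamma$ for $\alpha \in A$.

\begin{lemma} \label{algebra}
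We have $N \ne 0$. At $t = 0$,
\begin{equation} \label{jordan}
U \gamma = w \gamma, \qquad U f = w f - 2N \gamma,
\end{equation}
and $U|_A$ has distinct eigenvalues. The discriminant of $U$ is $t$ times a unit of $\Bbbk[[t]]$.
\end{lemma}
\begin{proof}
Let $t \to 0$ in $(\gamma * v, \gamma * v) = (\gamma * \gamma, v * v)$. The $v$-component of $\gamma * \gamma$ is $t\, \partial_s N + O(t^2)$, so
\begin{equation} \label{cardy}
(\grad_\tau w, \grad_\tau w) + Nc = -\partial_s N.
\end{equation}
If $N$ were zero, $\grad_\tau w$ would be an isotropic common eigenvector for the quantum product of $X$. It is nonzero, as $(\grad_\tau w, 1) = 1$. A semisimple Frobenius algebra has no such vector.

By homogeneity, $U\gamma = w \gamma + O(t)$ and $(U\gamma, \gamma) = E \partial_s^2 \Phi_0 = 2Nt + O(t^2)$. Letting $t \to 0$ in $U(\gamma * v) = (U \gamma) * v$ gives \eqref{jordan}.

The eigenvalues $u_j$ of $U_X$ are canonical coordinates, hence distinct. They differ from $w$ because they do not depend on $s$. In the Jordan block spanned by $f$ and $\gamma$, the $f$-component of $U\gamma$ is $2t + O(t^2)$, since $(f,\gamma) = N$. So the double eigenvalue $w$ splits as $w \pm 2\sqrt{-Nt} + O(t)$.
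\end{proof}

\vspace{2mm}

In particular, $X'$ has generically semisimple quantum cohomology. We recall what this implies. Let $\mu = (\deg - 3)/2$. Give $H'((\psi^{-1}))$ the symplectic form $\Omega(\alpha, \beta) = \Res_{\psi = 0} (\alpha(-\psi), \beta(\psi))\, d\psi$, and write $\alpha_+, \alpha_-$ for the polynomial and polar parts of $\alpha$. Put
\[
D = \psi \left( \psi \partial_\psi + \tfrac12 + \mu \right) + U(p), \qquad \ell_n(p) = \psi^{-1} D^{n+1} \quad (n \ge -1).
\]
Givental's formula \cite{Giv} builds ancestor potentials $\bar F_g(p; \bar q)$ out of $*$, $U$ and $\mu$ at a point $p$ where $U$ has distinct eigenvalues. Here $\bar q = \sum \bar q_k \psi^k$ is near $-\psi$. By Teleman's theorem \cite{Tel}, these are the ancestor Gromov--Witten potentials. We use two properties \cite[Secs. 5--8]{Giv}.

\begin{enumerate}
\item[(G1)] If $\bar q_0 = 0$ and $g \ge 2$, then $\bar F_g$ is a polynomial in finitely many $\bar q_k$ and in $\det(\bar q_1 *)^{-1}$. Its coefficients, and those of $d\Phi_1$, are polynomials in the entries of $*$ and $U$, divided by a power of the discriminant of $U$. If $\bar q_0=0$ then $\bar F_1 = \frac{1}{24} \log \det(-\bar q_1 *)$.

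\item[(G2)] Let $S(p) = 1 + O(\psi^{-1})$ be a symplectic solution of $\psi\, dS = dp * S$. For $q \in H'[\psi]$, let $p = p(q)$ be the point at which $\bar q = (S(p) q)_+$ has no constant term. The points $\bJ = S(p)^{-1} \bar q$ form the graph of the differential of a function $F_0(q)$. Its second derivatives depend only on $p$, and $\partial_\alpha \partial_{\psi^k \beta} F_0$ is the coefficient of $\psi^{-k-1}$ in $(\alpha, S(p) \beta)$. For $g \ge 1$ put $F_g(q) = \bar F_g(p; \bar q) + \delta_{g,1} \Phi_1(p)$. Then
\[
L_n \exp \sum_g \eps^{2g-2} F_g = 0 \qquad (n \ge -1),
\]
where $L_n$ is a quantization of the constant operator $\ell_n = S^{-1} \ell_n(p) S$.
\end{enumerate}
Explicitly, put $\hat \alpha = \eps\, \partial_{\alpha_+} + \eps^{-1} \Omega(q, \alpha_-)$. Then $L_n$ is a quadratic differential operator with $[L_n, \hat \alpha] = -\widehat{\ell_n \alpha}$. Givental makes a particular choice of $S$; changing it merely conjugates the $L_n$.

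After clearing discriminants, Teleman's theorem for $d\Phi_g$ is an identity between series whose coefficients are rational in $e^{t/2}$. So it persists when we expand at $t = 0$, and we may work over $\Bbbk$, formally near the generic point $p_0$ of $\{t = 0\}$. Write $w_0 = w(p_0)$.

The equation for $S$ has a logarithmic pole along $t = 0$ with residue $\rho/\psi$, where $\rho v = -\gamma$ and $\rho A = 0$. We choose the solution $S = S^{reg}\, t^{\rho/\psi}$ with $S^{reg}$ regular and $S^{reg}(p_0) = 1$. It is symplectic, and $\ell_n = \ell_n(p_0)$. The vectors $S\alpha$ for $\alpha \in A$, and $(Sv)_+ = v$, are regular.

We will restrict to
\[
q = t v + q_A, \qquad q_A \in A[\psi].
\]
This is compatible with the $L_n$. Indeed, $D(\psi^j \gamma) = (j+1) \psi^{j+1} \gamma + w_0 \psi^j \gamma$ at $p_0$, so $\ell_n$ sends $\psi^{-1} \gamma[\psi^{-1}]$ into $\psi^{-2} \gamma[\psi^{-1}]$. Hence the commutator of $L_n$ with the $v$-component of any $q_k$ is a combination of $v$-components of $q_j$ with $j \ge 1$. So $L_n$ restricts to an operator in $q_A$, with $t$ as a parameter.

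On this locus $p$ and $\bar q$ are formal power series. If $t = 0$, then $p$ lies in $\{t = 0\}$ and $\bar q$ has coefficients in $A$. In general the $v$-component of $p$ is $t$ times a unit. At $t = 0$ we may use $(p, \bar q_1, \bar q_2, \ldots)$ as coordinates in place of $q_A$. Call a function of $q_A$ \emph{local} if it is a power series in finitely many of these coordinates.

A variation $\beta$ of $q_A$ is conveniently recorded by $\bar \beta = (S\beta)_+$, for then
\begin{equation} \label{variation}
\delta p * \bar q_1 = -\bar \beta_0, \qquad \delta \bar q = \bar \beta + \psi^{-1} \delta p * \bar q .
\end{equation}
So derivatives of local functions are local, and the differential of a local function depends only on $\bar \beta$ modulo some power of $\psi$. Let $s_k$ be the $\gamma$-component of $q_k$. The $\partial/\partial s_k$ span the directions $\bar \beta \in \gamma[\psi]$. The linearization of the equation for $L_n$ at $F_0$ is the vector field $\xi_n = (\ell_n \bJ)_+$. At $t = 0$ it is given by $\bar \beta = \psi^{-1} D^{n+1} \bar q$.

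\begin{lemma} \label{unique}
Let $h$ be local. If every $\xi_n h$ is independent of the $s_k$, then so is $h$. If every $\xi_n h$ is constant, then so is $h$.
\end{lemma}
\begin{proof}
Choose $k$ so that $\alpha \mapsto dh(\psi^{-1} \alpha)$ is defined on $M = \psi A[\psi]/\psi^{k+1}$. The eigenvalues of $D$ on $M$ are the $u_j(p)$ and $w(p)$. Each generalized eigenspace is filtered by order in $\psi$, with one-dimensional graded pieces. The nilpotent part of $D$ sends the piece of order $m$ to the next with a factor $m + \frac12$ for $u_j$, because $\mu$ is skew, and with a factor $m + 1$ for $w$. So each generalized eigenspace is a single Jordan block. Since $\bar q_1$ is invertible in the algebra $A$, the vector $\bar q$ is cyclic for $D$.

Thus the sequence $\xi_n h = dh(\psi^{-1} D^{n+1} \bar q)$ satisfies a linear recurrence. An eigenvalue is a root of the minimal such recurrence exactly when $dh$ is nonzero on its block. The coefficients of the minimal recurrence are rational functions of the terms of the sequence. If these are independent of $s_0$, then so are the roots. But $\partial w(p)/\partial s_0 \ne 0$, since $N \ne 0$. So $dh$ vanishes on the block of $w$, which is spanned by the $\psi^m \gamma$. The second assertion follows in the same way, as no eigenvalue is constant.
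\end{proof}

Let $F^X_g$ be the ancestor potentials of $X$ at $p_0$, regarded as functions of $q_A$ independent of the $s_k$. Put $\cD = \exp \sum \eps^{2g-2} F_g^X$, and
\[
\cL_n h = \cD^{-1} L_n|_{t=0} (h \cD).
\]

\begin{lemma} \label{laurent}
Up to a function of $t$ alone, $F_g = F_g^X + \sum_{m \ge 1} t^m F_{g,m}$, with $F_{g,m}$ local unless $(g,m) = (0,1)$. We have $\cL_n 1 = 0$. In $\cL_n \sum_g \eps^{2g} F_{g,1}$, the positive powers of $\eps$ have coefficients independent of the $s_k$.
\end{lemma}
\begin{proof}
Let $q_A$ have coordinates $(p', \bar q')$, and put $T = S^{reg}(p) S^{reg}(p')^{-1}$. For $q = tv + q_A$ we have $\bar q = tv + (T \bar q')_+$. By the differential equation, each Taylor coefficient of $T$ in $p - p'$ is polynomial in $\psi^{-1}$. Solving $\bar q_0 = 0$ order by order, we find that the Taylor coefficients in $t$ of $p$ and of each $\bar q_k$ are local.

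The $v$-component of $\bar q_1$ is divisible by $t$, so $\bar q_1 *$ is regular and invertible. By (G1) and Lemma \ref{algebra}, for $g \ge 1$ the function $F_g$ is a Laurent series in $t$ with local coefficients, apart from a constant multiple of $\log t$ in $F_1$.

In genus zero, the only logarithm is $-\frac12 t^2 \log t$, and $\partial_t^2 F_0$ depends only on $p$. At $t = 0$, the operators $S$ and $\ell_n$ induce those of $X$ on $A/\gamma$. This proves the first assertion for $g = 0$. It also shows that, on functions independent of the $s_k$, the operator $L_n|_{t=0}$ is the Virasoro operator of $X$ up to an additive constant.

Now induct on $g$. The constraints express $\xi_n F_g$ through derivatives in $q_A$ of potentials of lower genus, which are regular in $t$. So the leading polar coefficient of $F_g$ is killed by all $\xi_n|_{t=0}$, and is constant by Lemma \ref{unique}. Subtract that term and repeat. Once the poles are removed, comparison with the constraints for $X$ shows that each $\xi_n(F_g|_{t=0} - F_g^X)$ is constant. Lemma \ref{unique} completes the induction.

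The last two assertions are the terms of order $t^0$ and $t^1$ in the constraints. For the last, note that the coefficient of $t$ in $L_n$ is a constant vector field plus $\eps^{-2}$ times a linear function.
\end{proof}

Since $\cL_n 1 = 0$, the operator $\cL_n$ has no term of order zero. It equals $\xi_n + O(\eps^2)$, and the $O(\eps^2)$ part has coefficients independent of the $s_k$.

\vspace{2mm}

It remains to write down a solution of these linear equations. We first need a period of $X'$ at $p_0$. In what follows $U = U(p_0)$ unless another point is indicated.

\begin{lemma} \label{period}
There are $H'$-valued series $\bI^{(k)}(x)$, $k \in \Z$, with entries in $\Bbbk((x - w_0))[\log(x - w_0)]$, such that $\partial_x \bI^{(k)} = \bI^{(k+1)}$ and
\begin{equation} \label{ode}
(x - U)\, \bI^{(k+1)} = -(\mu + k + \tfrac12)\, \bI^{(k)}.
\end{equation}
They have the following properties, where $\bphi = \sum_{k \in \Z} (-\psi)^k \bI^{(k+1)}$.
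\begin{enumerate}
\item[(a)] Modulo $\gamma$ they are power series, and $\bI^{(0)} \equiv v + I$.
\item[(b)] We have
\[
B := -\partial_{x_1} \frac{\big((x_1 - U) \bI^{(0)}(x_1), \bI^{(0)}(x_2)\big)}{x_1 - x_2} = \frac{-2}{(x_1 - x_2)^2} + \omega_{0,2}(x_1, x_2).
\]
\item[(c)] At $t = 0$, the function $P(x) = -\Omega(\bJ, \bphi(x))$ has a simple zero at $x = w(p)$, and its Taylor coefficients there are local. Moreover $\partial P/\partial s_k = (x - w_0)^k/k!$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the moment, let $I$ denote the solution of
\begin{equation} \label{odeX}
(x - U_X)\, \partial_x I = -(\mu + \tfrac12) I, \qquad I(w_0) = N^{-1} \grad_\tau w .
\end{equation}
Write $Uv = w_0 v + r + \kappa \gamma$ with $r \in H$. Put
\[
\bI^{(0)} = v + I + b \gamma, \qquad (x - w_0)\, b = \kappa + (r, I),
\]
so that $(x - U) \bI^{(0)} = (x - w_0) v + (x - U_X) I - r$ has no $\gamma$-component.

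Modulo $\gamma$, define $\bI^{(k)}$ for $k < 0$ by repeated integration from $w_0$. Then \eqref{ode} holds modulo $\gamma$ for $k \le 0$, by descending induction: its derivative is the previous case, and it holds at $w_0$ because $(w_0 - U) f \equiv 0$. For $k = -1$ both sides of \eqref{ode} have zero $\gamma$-component, and we take any primitive of $b$ for the $\gamma$-component of $\bI^{(-1)}$. Differentiating gives the cases $k \ge 0$. For $k \le -2$, equation \eqref{ode} defines the $\gamma$-component of $\bI^{(k)}$, and differentiating it shows $\partial_x \bI^{(k)} = \bI^{(k+1)}$.

Now let $p$ vary in $\{t = 0\}$, and work modulo $\gamma$. Define $\bI_p^{(k)}$ by
\[
S(p) \sum (-\psi)^k \bI^{(k)} = \sum (-\psi)^k \bI_p^{(k)}.
\]
These satisfy \eqref{ode} for $U(p)$, and $d\bI_p^{(k)} = -dp * \bI_p^{(k+1)}$. So the vectors $j_k = \bI_p^{(-k)}(w(p))$ obey
\[
d j_k = (dw - dp\, *)\, j_{k-1}, \qquad (w - U(p))\, j_0 = (\tfrac12 - \mu)\, j_1 .
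\]
On $H'/\gamma$, the eigenvalue $w$ of $U(p)$ is simple, and $dw - dp\,*$ kills its eigenvector $f$. So $dw - dp\,*$ factors through $w - U(p)$, and $j_1$ satisfies a homogeneous linear differential equation. It vanishes at $p_0$, hence identically. By induction $j_k = 0$ for all $k \ge 1$.

It follows that $j_0$ is a multiple of $f$. Its $v$-component is $1$, so $j_0 = f/N$. When only $s$ varies, $\bI_p^{(0)}$ does not change, since $\gamma * A \equiv 0$. Hence $I(w) = N^{-1} \grad_\tau w$ for all $s$. So $I$ agrees with the series in Theorem \ref{main}, which proves (a).

For (c), we have $P = -\Omega(\bar q, S \bphi) = \sum_{k \ge 1} (\bar q_k, \bI_p^{(-k)}(x))$. The $k$th term vanishes to order $k$ at $w(p)$, and the derivative there is the unit $(\bar q_1, f)/N$. Also $P = -\Omega(q, \bphi_-) - \partial_{\bphi_+} F_0^X$, so $\partial P/\partial s_k = (\gamma, \bI^{(-k)}) = (x - w_0)^k/k!$.

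For (b), the pairing $((x - U) \bI^{(0)}, \bI^{(0)})$ is constant by \eqref{ode}. By \eqref{jordan}, $b$ has residue $-2$ at $w_0$. Letting $x \to w_0$ shows that the constant is $-2$. With subscripts denoting the argument $x_1$ or $x_2$, the definition of $b$ gives
\[
\big((x_1 - U) \bI_1^{(0)}, \bI_1^{(0)} - \bI_2^{(0)}\big) = \big((x_1 - U_X) I_1, I_1 - I_2\big) - (x_1 - x_2)\, b_2 .
\]
Divide by $x_1 - x_2$ and apply $\partial_{x_1}$.
\end{proof}

The constant $-2$ in (b) gives the following vertex operator conformal weight one in each variable. Put $\theta = i \int_{x_-}^{x_+} \bphi\, dx$, and define a function of $q_A$ by
\[
\cK = \exp \Big( -\tfrac12 \int_{x_-}^{x_+} \!\! \int_{x_-}^{x_+} \omega_{0,2} \Big) \cdot \cD^{-1} \Gamma \cD, \qquad \Gamma = e^{\hat \theta_-} e^{\hat \theta_+}.
\]
It does not involve the $\gamma$-components of $\bphi$, so it is regular at $x_\pm = w_0$. If only $s_0$ varies from $q = -\psi$, then $P = s - \sigma(x)$, and $\cK$ is the left side of \eqref{kernel}.

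\begin{lemma} \label{covariance}
The function $K = (x_+ - x_-)^{-2} \cK$ satisfies
\[
\cL_n K = \partial_{x_+} (x_+^{n+1} K) + \partial_{x_-} (x_-^{n+1} K).
\]
\end{lemma}
\begin{proof}
Equation \eqref{ode} says that $\sum (-\psi)^k \bI^{(k)}$ is an eigenvector of $D$ with eigenvalue $x$. Hence $\ell_n \bphi = -\partial_x (x^{n+1} \bphi)$. So $-\ell_n \theta = \Lambda \theta$, where $\Lambda = x_+^{n+1} \partial_{x_+} + x_-^{n+1} \partial_{x_-}$. Since $[\hat \alpha, \hat \beta] = \Omega(\alpha, \beta)$, normal ordering gives
\[
[L_n, \Gamma] = \Lambda \Gamma - \Big( \tfrac12 \int_{x_-}^{x_+} \!\! \int_{x_-}^{x_+} C_n \Big) \Gamma, \qquad
C_n = \Omega\big( \ell_n (\bphi_{1,+}) - (\ell_n \bphi_1)_+,\ \bphi_2 \big).
\]
The sum defining $C_n$ is finite. We claim that
\begin{equation} \label{anomaly}
C_n = \partial_{x_1} (x_1^{n+1} B) + \partial_{x_2} (x_2^{n+1} B).
\end{equation}

Using \eqref{ode} to eliminate derivatives, both sides become linear in the vector $\bI^{(-n-1)}(x_1)$, with coefficients rational in $x_1$. So we may compare these coefficients after expanding them in $x_1^{-1}$. Each derivative then gains a factor $x_1^{-1}$, and the series
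\[
\Omega(\bphi_{1,+}, \bphi_2) = -\partial_{x_1} \sum_{k \ge 0} (-1)^k \big(\bI_1^{(k)}, \bI_2^{(-k)}\big)
\]
converges. It telescopes to $B$. Indeed, for $G_k = ((x_1 - U) \bI_1^{(k)}, \bI_2^{(-k)})$, equation \eqref{ode} gives
\[
G_k + G_{k+1} = (x_1 - x_2) \big(\bI_1^{(k)}, \bI_2^{(-k)}\big).
\]
Now \eqref{anomaly} follows from $\ell_n \bphi = -\partial_x(x^{n+1} \bphi)$, as $\ell_n$ is infinitesimally symplectic.

Insert Lemma \ref{period}(b) into \eqref{anomaly} and integrate:
\[
-\tfrac12 \iint C_n = (n+1)(x_+^n + x_-^n) + \Lambda \Big( -2 \log(x_+ - x_-) - \tfrac12 \iint \omega_{0,2} \Big).
\]
Finally apply $[L_n, \Gamma]$ to $\cD$ and restrict to $q \in A[\psi]$. The term $\Gamma L_n \cD$ vanishes there, because $\cL_n 1 = 0$ and $\theta_+$ has no $v$-component. What remains is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Substitute $x_\pm = x \pm i\eps y/2$, and rescale $K$ by a constant so that $K = y^{-2} \cK$. Then
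\[
K = e^{yP} \Big( y^{-2} + \sum_{g \ge 1} \eps^{2g} K_g \Big), \qquad K_g = \frac{b_g(x)}{y} + (\text{polynomial in } y).
\]
Here $b_g = -\partial_{\phi(x)} F_g^X$ is independent of the $s_k$. Define a formal integral in $x$ and $y$, linear over functions of $q_A$, by
\begin{gather*}
\cR(e^{yP} y^{-2}) = \int_{w_0}^{w(p)} P\, dx, \qquad
\cR(e^{yP} h(x)\, y^{-1}) = \int_{w_0}^{w(p)} h\, dx, \\
\cR(e^{yP} h(x)\, y^m) = m! \Res_{x = w(p)} \frac{h\, dx}{(-P)^{m+1}} \qquad (m \ge 0).
\end{gather*}
Since $P(w(p)) = 0$, direct differentiation shows that $\cR$ commutes with derivatives in $q_A$, hence with $\cL_n$. For $\Theta = e^{yP} \sum_{m \ge -1} h_m y^m$, one checks likewise that
\[
\cR(\partial_x \Theta) = -h_{-1}(w_0), \qquad \cR(\partial_y \Theta) = 0 \quad \text{if } h_{-1} = 0 .
\]

Write $\cR(K) = \sum \eps^{2g} R_g$. For $g \ge 1$, the function $R_g$ is local by Lemma \ref{period}(c) and \eqref{variation}. Lemma \ref{covariance} reads
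\[
\cL_n K = \partial_x \Big( \frac{x_+^{n+1} + x_-^{n+1}}{2} K \Big) + \partial_y \Big( \frac{x_+^{n+1} - x_-^{n+1}}{i \eps} K \Big).
\]
In order $\eps^{2g}$ with $g \ge 1$, the first bracket has polar part $e^{yP} x^{n+1} b_g/y$, and the second has none. So the coefficient of $\eps^{2g}$ in $\cL_n \cR(K)$ is $-w_0^{n+1} b_g(w_0)$, which is independent of the $s_k$.

We show by induction that $F_{g,1} - R_g$ is independent of the $s_k$. By \eqref{products}, at $t=0$ we have $S(p) \gamma = e^{(w(p) - w_0)/\psi} \gamma$. So (G2) and Lemma \ref{period}(c) give
\[
\frac{\partial F_{0,1}}{\partial s_k} = \frac{(w(p) - w_0)^{k+1}}{(k+1)!} = \frac{\partial R_0}{\partial s_k}.
\]
For $g \ge 1$, Lemma \ref{laurent}, the previous paragraph and the induction hypothesis show that each $\xi_n(F_{g,1} - R_g)$ is independent of the $s_k$. Lemma \ref{unique} completes the step.

Now let only $s_0$ vary. By \eqref{closed}, $\partial_s \cY_g = \partial_s F_{g,1} = \partial_s R_g$ for $g \ge 1$. Since $P = s - \sigma(x)$, we have $\cR(e^{yP} h\, y^m) = \partial_s^m (N h(w))$ for $m \ge 0$ and $h$ independent of $s$. Hence $\partial_s \cR(e^{yP} k_m\, y^{m-2}) = \partial_s^{m-1}(N k_m(w))$ for all $m \ge 1$. This is \eqref{formula}.
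\end{proof}

The same equations control all orders in $t = 2 \log a$.

\begin{corollary} \label{homfly}
Under the hypotheses \eqref{hyp}, the Welschinger series $W$ and the quantum cohomology of $X$ determine the HOMFLYPT skein-valued count $Z$, for all $a$ and $z$, with or without boundary constraints.
\end{corollary}
\begin{proof}
These data determine $\cD$ by Teleman's theorem. They determine $U(p_0)$, because \eqref{jordan} gives
\[
r = (w - U_X) I(w), \qquad \kappa = -2 - (r, I(w)).
\]
They determine the product on $A$ at $t = 0$: it is known modulo $\gamma$, and $dw$ is a character with $dw(\gamma) = N \ne 0$. So they determine $S|_A$ at $t=0$, and with it $dF_{0,1}$ and the notion of a local function. They also determine each $L_n$, whose additive constant is fixed by $\cL_n 1 = 0$.

For the remaining $(g,m)$, the coefficient of $\eps^{2g-2} t^m$ in the constraints expresses $\xi_n F_{g,m}$ through derivatives of terms of lower order. By Lemmas \ref{unique} and \ref{laurent}, this determines $dF_{g,m}$ inductively. So the derivatives of every $\Phi_g$ in $\tau$ and $s$ are determined. By the divisor equation and Zinger's theorem so is $\cG$, and Lemma \ref{conifold} gives $Z$.
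\end{proof}

\begin{remark}
Let $L$ be any Lagrangian sphere in the quadric, and set $\tau = 0$, $Q = 1$. Write $h$ and $l$ for the hyperplane and line classes, so that $h * h = 2l$, $h * l = pt + 1$ and $h * pt = h$. For degree reasons $w \in s^2 \Q[[s^3]]$. At $s = 0$ the vector $\grad_\tau w$ is killed by $h*$, so it is $pt - 1$, and \eqref{cardy} gives $w = s^2 + \cdots$. Equation \eqref{odeX} then yields
\[
\sigma = x^{1/2} \Big( 1 + \frac{x^3}{840} + \frac{3x^6}{640640} + \cdots \Big).
\]
The genus one correlators needed are $\langle h \rangle_1 = -\frac13$ and $\langle \psi \alpha \rangle_1 = \frac{1}{24} \mathrm{tr}(\alpha *)$. Each of the three terms of \eqref{genus one} has a pole at $s = 0$. The poles cancel, leaving $\cY_1 = -s^3/72 - 12 s^9/9! + \cdots$. Thus
\[
\eta z\, Y = \big(2 + O(z^4)\big) \frac{s^3}{3!} + O(z^4) \frac{s^6}{6!} - \big( 96 + 40 \zeta^2 + O(z^4) \big) \frac{s^9}{9!} + \cdots .
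\]
In particular, the curves through nine generic points of $L$ cannot all be single disks with unknotted boundary.
\end{remark}

\vspace{2mm}

The spheres considered so far are null-homologous. We now drop \eqref{hyp} and treat the opposite case, where the answer is simpler. For its genus zero analogue, see \cite{HT}.

\begin{theorem} \label{essential}
Let $L$ be a Lagrangian rational homology sphere in a closed monotone symplectic 6-manifold, and let $M \to X$ be a closed oriented 3-manifold with $M \cdot L \ne 0$. Then $Y_d = 0$ whenever there are at least two boundary points. With one boundary point,
\[
(M \cdot L)\, Y_d = \pm z \sum_{g \ge 0} \zeta^{2g-2}\, n_{g,d}(L, M).
\]
Here $n_{g,d}(L,M)$ counts connected embedded closed curves of genus $g$, with image class $d$, which meet $L$, $M$ and the interior constraints.
\end{theorem}
\begin{proof}
Replace one of the $k$ boundary constraints by an interior constraint on $M$, in general position. The moduli space is now one-dimensional; weight it by $z^{-\chi} \nabla$. As in \cite{SOB, SZ}, the ends at hyperbolic nodes cancel the jumps of the weight at crossings. Two other kinds of end remain.

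First, the new marked point can reach the boundary of the curve, necessarily at a point of $M \cap L$. These ends contribute $(M \cdot L) Y_d$.

Second, an unconstrained boundary component can collapse. Just before this it is a split unknot, so the weight vanishes unless it is the only boundary component. In that case $k = 1$ and the curve is connected. The limit is then a closed curve of some genus $g$ meeting $L$, and the weight is $z^{2g-1}$. By the gluing theorem for elliptic nodes \cite{SOB}, each such closed curve occurs once. The weighted number of ends is zero, which gives both assertions.
\end{proof}

\begin{remark}
It was asked in \cite{SZ} why anything should survive at $a = 1$, where the number of branes is zero. Theorem \ref{main} suggests an answer. If a brane is a vertex operator in the closed theory, as in \cite{ADKMV}, then $\Gamma$ inserts a brane at $x_+$ and an antibrane at $x_-$, and $\cR$ integrates over their positions. The net number of branes is zero, but the amplitude is not.
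\end{remark}

\begin{remark} \label{beyond}
The right side of \eqref{formula} uses only closed invariants and a disk potential with $N \ne 0$. So it can be applied to the potentials of \cite{ST} in any dimension, and is a candidate for the all-genus invariants sought in \cite{SZ}. We have not shown that it counts curves there, nor for 3-manifolds other than $S^3$. As evidence for the latter, take $\mathbb{RP}^3 \subset \mathbb{CP}^3$, where $w = 2s + \cdots$. Then \eqref{genus one} gives $2 - \eps^2/16 + \cdots$ for the coefficient of $s^2/2$. For $\eta = -1$ this is $2(1 + z^2/32 + \cdots)$, which to this order is twice the Conway function \cite{BL} of a line in $\mathbb{RP}^3$.
\end{remark}

\end{document}
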